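\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,thm-restate,enumerate}
\usepackage{hyperref,cleveref}
\usepackage{fullpage}

\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Linear Stability of Approximate Polymorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Functions $f_1,\dots,f_m\colon\Sigma^n\to\Sigma$ form a generalized polymorphism of $P\subseteq\Sigma^m$ if they map every $n\times m$ matrix with rows in $P$, column by column, to a tuple in $P$. Alekseev and Filmus showed that over the Boolean alphabet, functions which do so for most matrices are close to a generalized polymorphism. Their bound is of tower type. They conjectured that the result holds over every finite alphabet, and that the true Boolean bound is polynomial or even linear.

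We prove the first conjecture, with an optimal linear bound, for every predicate preserved by a Maltsev operation. The rows may come from an arbitrary second predicate, under an arbitrary distribution. In particular, every linear test whose queries are sampled coordinate by coordinate from a fixed distribution is sound, uniformly in the dimension. Special cases include:
\begin{itemize}
\item Linearity testing, over every abelian group and for every distribution.
\item Low-degree testing and direct sum testing on grids.
\item Expansion of the top coboundary map in powers of an arbitrary partite complex.
\end{itemize}
The Maltsev condition is sharp: all predicates definable in a constraint language satisfy a linear bound if and only if the language has a Maltsev polymorphism. We also prove a linear bound for all pairwise connected predicates of minimum distance at least two, and we determine exactly which Boolean predicates satisfy a linear bound. We do not settle the conjecture for general predicates.
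\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

A function which fails the linearity test of Blum, Luby and Rubinfeld~\cite{BLR} with probability $\delta$ is $O(\delta)$-close to a linear function. This guarantee is independent of the dimension, and it is linear in $\delta$. We ask which other tests have both features. The natural setting for the question is that of approximate polymorphisms~\cite{CFMMS,AF}.

\begin{definition}[Generalized polymorphism]
Let $P\subseteq\Sigma^m$ and $Q\subseteq\Delta^m$ be non-empty predicates, where $\Sigma$ is finite. An \emph{input} is an $n\times m$ matrix $x$ whose rows $x_1,\dots,x_n$ belong to $P$. Its columns are denoted $x^{(1)},\dots,x^{(m)}$. For a tuple $f=(f_1,\dots,f_m)$ of functions $\Sigma^n\to\Delta$, we write
\[
 f(x)=\bigl(f_1(x^{(1)}),\dots,f_m(x^{(m)})\bigr).
\]
The tuple $f$ is a \emph{generalized polymorphism} from $P$ to $Q$ if $f(x)\in Q$ for every input $x$. For brevity, we call such a tuple \emph{exact}.
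\end{definition}

\begin{definition}[Linear stability]
Let $\mu$ be a distribution with support $P$, and let $x$ have independent rows drawn from $\mu$. Define
\[
 \err(f)=\Pr[f(x)\notin Q],\qquad
 \dist(f,g)=\sum_{j=1}^m\Pr[f_j(x^{(j)})\ne g_j(x^{(j)})],\qquad
 \dist(f)=\min_{g\text{ exact}}\dist(f,g).
\]
The pair $(P,Q)$ is \emph{linearly stable} if for every such $\mu$ there is a constant $C$ such that $\dist(f)\le C\err(f)$ for all $n$ and all $f$. The predicate $P$ is linearly stable if $(P,P)$ is.
\end{definition}

Constant tuples from $Q$ are exact, and $\dist(f,g)$ takes finitely many values, so the minimum exists. We always have $\err(f)\le\dist(f)$, and so a linear bound is the best possible. Our starting point is the following theorem.

\begin{theorem}[Alekseev--Filmus~\cite{AF}] \label{thm:AF}
Let $P=Q\subseteq\{0,1\}^m$, and let $\mu$ have support $P$. For every $\epsilon>0$ there is $\delta>0$ such that $\err(f)\le\delta$ implies $\dist(f)\le\epsilon$, for all $n$.
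\end{theorem}

Alekseev and Filmus conjectured that \Cref{thm:AF} holds over every finite alphabet (see also~\cite{Filmus26}). They proved this for \emph{flexible} predicates, in which each coordinate can be set freely in some tuple. Their proof of \Cref{thm:AF} gives a tower-type relation between $\epsilon$ and $\delta$, and they conjectured that the optimal relation is polynomial or even linear. They obtained a linear relation for parity predicates.

We show that linear stability is governed by a classical condition from universal algebra.

\begin{definition}[Maltsev predicate]
An operation $p\colon\Delta^3\to\Delta$ is \emph{Maltsev} if $p(a,b,b)=p(b,b,a)=a$ for all $a,b\in\Delta$. A non-empty predicate $Q\subseteq\Delta^m$ is \emph{Maltsev} if there are Maltsev operations $p_1,\dots,p_m$ such that
\[
 u,v,w\in Q\implies p(u,v,w):=\bigl(p_j(u_j,v_j,w_j)\bigr)_{j\in[m]}\in Q.
\]
\end{definition}

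For example, if $G$ is any group then every coset of a subgroup of $G^m$ is Maltsev, using $p(a,b,c)=ab^{-1}c$. This includes every solvable system of linear equations over an abelian group.

A distribution is \emph{$\alpha$-heavy} if all of its non-zero probabilities are at least $\alpha$.

\begin{restatable}[Main]{theorem}{thmmain} \label{thm:main}
For every $m\ge1$ and $\alpha\in(0,1)$ there is $C$ such that the following holds. Let $\mu$ be an $\alpha$-heavy distribution on $\Sigma^m$ with support $P$, and let $Q\subseteq\Delta^m$ be a Maltsev predicate, where $\Delta$ may be infinite. Then for all $n$ and all $f_1,\dots,f_m\colon\Sigma^n\to\Delta$,
\[
 \dist(f)\le C\err(f).
\]
\end{restatable}

Nothing is assumed about $P$, and the constant does not depend on $Q$. Taking $P=Q$ proves the conjecture of Alekseev and Filmus for Maltsev predicates. Here are two examples in which $P\neq Q$.

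\begin{example}[Low-degree testing]
Index the columns by $v\in\{0,1\}^{d+1}$. Let $P$ consist of all maps $\{0,1\}^{d+1}\to\Sigma$ which depend on at most one bit of $v$. Let $Q$ be the equation $\sum_v(-1)^{|v|}a_v=0$ over an abelian group. Taking differences of this equation shows that every function in an exact tuple is a sum of $d$-juntas. So \Cref{thm:main} gives a low-degree test on $\Sigma^n$ for every full support distribution on $P$. The case $d=1$ is direct sum testing.
\end{example}

\begin{example}[Powers of complexes]
Let $K$ be a pure $m$-partite simplicial complex of dimension $m-1$. Let $P$ list, for each top face, its $m$ faces of codimension one. Let $Q$ be the equation $\sum_j(-1)^ja_j=0$ over an abelian group. An input is a top face of the $n$'th categorical power of $K$. \Cref{thm:main} states that an $(m-2)$-cochain on this power whose coboundary has weight $\delta$ is $O(\delta)$-close to a cocycle. The constant is independent of $n$ and of the group.
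\end{example}

We describe the remaining results in \Cref{sec:intro-other}, and earlier work in \Cref{sec:intro-literature}.

\subsection{Other results} \label{sec:intro-other}

\paragraph{Constraint languages}

A \emph{constraint language} is a finite set $\Gamma$ of relations on a finite set $D$. A non-empty predicate $P\subseteq(D^k)^m$ is \emph{definable} in $\Gamma$ if, as a $km$-ary relation on $D$, it can be expressed using the relations of $\Gamma$, equality, conjunction and existential quantifiers. A \emph{polymorphism} of $\Gamma$ is an operation on $D$ which preserves all its relations. It is a \emph{$3$-cube polymorphism} if it is $7$-ary, and for all $a,b\in D$, applying it coordinatewise to the seven triples in $\{a,b\}^3\setminus\{(a,a,a)\}$ (listed according to a fixed order of the patterns) gives $(a,a,a)$.

\begin{restatable}[Dichotomy]{theorem}{thmlanguage} \label{thm:language}
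Let $\Gamma$ be a constraint language.
\begin{enumerate}[(a)]
\item All predicates definable in $\Gamma$ are linearly stable if and only if $\Gamma$ has a Maltsev polymorphism.
\item If $\Gamma$ has no $3$-cube polymorphism, then some definable predicate, under the uniform distribution, admits no bound of the form $\dist(f)=O(\err(f)^c)$ with $c>0$.
\end{enumerate}
\end{restatable}

In particular, polynomial bounds cannot hold for all predicates over larger alphabets.

\paragraph{Rigid predicates}

A predicate is \emph{rigid} if no two of its tuples differ in exactly one coordinate. This is the opposite extreme from flexibility. A predicate $P$ is \emph{pairwise connected} if for all $j\ne l$, the bipartite graph with edges $\{(w_j,w_l):w\in P\}$ is connected (ignoring isolated vertices).

\begin{restatable}[Rigid predicates]{theorem}{thmrigid} \label{thm:rigid}
If $P$ is pairwise connected and $Q$ is finite and rigid, then $(P,Q)$ is linearly stable.
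\end{restatable}

This covers many predicates which are not Maltsev, such as $1$-in-$3$, multiplication tables of non-abelian groups, and the set of permutations of $[m]$ for $m\ge3$.

\paragraph{Boolean predicates}

The \emph{core} of a Boolean predicate is obtained by deleting its constant coordinates, and keeping one coordinate from each class of coordinates which are always equal or always opposite. A \emph{corner} in a predicate $P$ (over any alphabet) consists of a tuple $w$, coordinates $j\ne l$, and letters $a,b$ such that
\[
 w,\;w^{j\gets a},\;w^{l\gets b}\in P,\qquad w^{j\gets a,\,l\gets b}\notin P.
\]

\begin{restatable}[Boolean case]{theorem}{thmboolean} \label{thm:boolean}
A non-empty predicate $P\subseteq\{0,1\}^m$ is linearly stable if and only if its core has no corner.
\end{restatable}

This settles the linear part of the quantitative conjecture of Alekseev and Filmus. For example, parity and $1$-in-$3$ are linearly stable, while NAND, AND and not-all-equal are not.

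\paragraph{Equal functions}

Alekseev and Filmus asked whether in \Cref{thm:AF}, equal functions with equal marginals can always be replaced by equal functions. Over larger alphabets this is false, even for a linear predicate with uniform marginals.

\begin{restatable}[Equal functions]{theorem}{thmequal} \label{thm:equal}
There is a subspace $P\subseteq(\mathbb{F}_2^4)^4$ whose uniform distribution has uniform marginals, such that the following holds. For every $n\ge1$ there is a function $\phi$ with $\err(\phi,\phi,\phi,\phi)\le2^{-n}$, such that $\Pr[\phi\ne\psi]\ge1/4$ whenever $(\psi,\psi,\psi,\psi)$ is exact.
\end{restatable}

\subsection{Related work} \label{sec:intro-literature}

\paragraph{Approximate polymorphisms}

Before \Cref{thm:AF}, stability was known for several families of Boolean predicates. These include not-all-equal~\cite{Keller}, NAND~\cite{FR}, AND~\cite{FLMM}, and graphs of Boolean functions under the uniform distribution~\cite{CFMMS}. The proofs in~\cite{CFMMS,AF} go through regularity lemmas. Our proofs of \Cref{thm:main,thm:rigid} use none. \Cref{thm:boolean} uses \Cref{thm:AF} as a black box.

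\paragraph{Testing linear properties}

Kaufman and Sudan~\cite{KS} showed that linear properties defined by the affine orbit of a single constraint are locally testable. \Cref{thm:main} is a similarly general statement for product domains without any group structure. Earlier results on such domains concern particular codes: direct sums~\cite{DDGKS,DG}, and low-degree polynomials on the Boolean cube~\cite{BSS} and on grids~\cite{ASS}. Slices, which we do not treat, are studied in~\cite{ABSSW}.

The overall plan of our proof comes from the analysis of Reed--Muller testing by Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman~\cite{BKSSZ}, adapted to the cube in~\cite{BSS}. One first handles functions which are close to the code, and then reduces to this case by induction on $n$, gluing codewords on hyperplanes. These arguments rely on the code having constant distance. In \Cref{thm:main}, two exact tuples can be arbitrarily close.

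\paragraph{High-dimensional expanders}

We replace distance by local minimality and an induction over heavy faces. Both ideas come from the work of Kaufman, Kazhdan and Lubotzky~\cite{KKL} and of Evra and Kaufman~\cite{EK} on cosystolic expansion.

\paragraph{Universal algebra}

Maltsev polymorphisms are a basic tractable case of constraint satisfaction~\cite{BD}, and cube polymorphisms were introduced in~\cite{BIMMVW}. The relations witnessing their absence in \Cref{sec:languages} are standard. Chen, Valeriote and Yoshida~\cite{CVY} classified the languages for which assignments to \emph{arbitrary} instances can be tested with constantly many queries. Linear equations are hard in that model. Our instances are powers of a fixed instance, and the answer is different.

\subsection*{Paper organization}

\Cref{sec:outline} sketches the main argument. We then prove \Cref{thm:main} in \Cref{sec:main}, \Cref{thm:rigid} in \Cref{sec:rigid}, \Cref{thm:boolean} in \Cref{sec:boolean}, \Cref{thm:language} in \Cref{sec:languages}, and \Cref{thm:equal} in \Cref{sec:equal}. \Cref{sec:open} lists open questions.

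\section{Proof outline} \label{sec:outline}

We first describe the proof of \Cref{thm:main} for a single linear equation, and then explain what changes in general.

\subsection{Linear case}

Let $Q$ be the equation $a_1+\dots+a_m=0$ over an abelian group. Exact tuples form a group.

\paragraph{Small distances}

Suppose that $\dist(f)$ is below a small constant. Subtracting the closest exact tuple, we may assume that $f$ has small support, and that no exact tuple reduces it further. An input which meets the support of exactly one $f_j$ violates $Q$. So it suffices to show that the supports rarely meet the same input. If $P$ is pairwise connected, this follows from small-set expansion.

In general, columns share information. Suppose that the three columns are the edges $(a,b),(b,c),(c,a)$ of a triangle. Then $f_1$ and $f_2$ might both be supported on the edges through one vertex $b$, and their supports overlap heavily. However, once $b$ is fixed and $f_3$ is negligible, the pair $(f_1,f_2)$ approximately solves a problem with \emph{fewer columns}. By induction on $m$ it is close to an exact solution, which we could have subtracted.

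We carry this out for every set $J$ of columns, conditioning on all the information common to $J$. The support can be dense under such a conditioning only if $Q$ is often violated, or if a column outside $J$ is often non-zero. The second possibility is rare by small-set expansion, unless the support is already dense under a coarser conditioning. A downward induction on $J$ gives $\dist(f)=O(\err(f))$.

\paragraph{Large distances}

We now use induction on $n$. Every row can be fixed to some value without increasing the error. The resulting \emph{hyperplane} has constant measure, and $f$ is close to an exact tuple on it. A constant number of such hyperplanes cover almost all inputs. By inclusion--exclusion, we find a single exact tuple which is close to $f$ on their union. This loses a constant factor, but it brings us to the small distance regime, where the loss is recovered.

\subsection{General case}

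Both steps only use expressions of the form $a-b+c$ in which two adjacent arguments usually coincide. A Maltsev operation serves equally well. In the first step, the problem with fewer columns is to solve a \emph{link relation}, which is again Maltsev.

For rigid predicates the first step is easy, but there is no operation to glue with. Instead, the exact tuples on different hyperplanes agree with each other, and we extend them to the remaining inputs using Ramsey theory.

\section{Main theorem} \label{sec:main}

This section is devoted to \Cref{thm:main}.

\thmmain*

For the sake of the induction, we allow each row to have its own distribution. Fix $\alpha$. An \emph{instance} of arity $m$ consists of $\alpha$-heavy distributions $\mu_1,\dots,\mu_n$ on $\Sigma^m$ and a Maltsev predicate $Q\subseteq\Delta^m$. An input has rows $x_i\in\supp\mu_i$, and a random input has independent rows $x_i\sim\mu_i$. Exactness, error and distance are defined as before. We prove that $\dist(f)\le C(m,\alpha)\err(f)$ in every instance.

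If $g,g',g''$ are exact, then so is the tuple $p(g,g',g'')$ obtained by applying $p_j$ pointwise to the $j$'th functions.

\subsection{Fibers}

\begin{definition}[Fibers]
Let $J\subseteq[m]$ be non-empty. Join two tuples of $\supp\mu_i$ if they agree in some coordinate of $J$. The connected components of this graph are the \emph{$J$-classes} of row $i$. A \emph{$J$-fiber} is a set of inputs obtained by choosing a $J$-class for every row. An instance is \emph{connected} if it has only one $[m]$-fiber.
\end{definition}

The following properties are immediate from the definition.
\begin{enumerate}[(F1)]
\item Conditioned on a fiber, the rows are independent and $\alpha$-heavy.
\item If $j\in J$ then $x^{(j)}$ determines the $J$-fiber of $x$. The $\{j\}$-fiber of $x$ consists of all inputs with the same $j$'th column.
\item If $l\notin J$ then every $(J\cup\{l\})$-fiber is a union of $J$-fibers. Conditioned on it, the pair consisting of the $J$-class of $x_i$ and the letter $x_i^{(l)}$ has connected support, for every $i$.
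\end{enumerate}

The only analytic tool we need is the following standard fact.

\begin{lemma}[Small-set expansion] \label{lem:sse}
There is $c=c(\alpha)\in(0,1)$ such that the following holds. Let $(y_1,z_1),\dots,(y_n,z_n)$ be independent pairs, each with an $\alpha$-heavy distribution whose support is a connected bipartite graph. Then for all sets $A,B$,
\[
 \Pr[y\in A\text{ and }z\in B]\le\max\bigl(\Pr[y\in A],\Pr[z\in B]\bigr)^{1+c}.
\]
\end{lemma}
\begin{proof}
Each pair has maximal correlation at most $\rho=1-\alpha^2/2$, by~\cite[Lemma 2.9]{Mossel}. The Efron--Stein decomposition and Cauchy--Schwarz bound the left-hand side by $(\Stab_\rho[1_A]\Stab_\rho[1_B])^{1/2}$. Hypercontractivity for products of $\alpha$-heavy distributions~\cite[Chapter 10]{ODonnell} gives $\Stab_\rho[1_A]\le\Pr[y\in A]^{1+c}$, and similarly for $B$.
\end{proof}

\subsection{Small distances} \label{sec:small}

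In this subsection $m\ge2$, and we assume that the theorem holds for all smaller arities with a constant $C_0\ge1$.

Fix an instance of arity $m$, a tuple $f$, and an exact tuple $g$ closest to $f$. Let $V$ be the event $f(x)\notin Q$, and let $D_j$ be the event $f_j(x^{(j)})\ne g_j(x^{(j)})$. Put
\[
 \delta=\Pr[V],\qquad d=\sum_{j=1}^m\Pr[D_j]=\dist(f),\qquad d_J(\Phi)=\sum_{j\in J}\Pr[D_j\mid\Phi].
\]

\begin{lemma}[Local minimality] \label{lem:local}
If $\emptyset\ne J\subsetneq[m]$ and $\Phi$ is a $J$-fiber, then
\[
 d_J(\Phi)\le C_0\Bigl(\Pr[V\mid\Phi]+\sum_{l\notin J}\Pr[D_l\mid\Phi]\Bigr).
\]
\end{lemma}
\begin{proof}
Write tuples in $\Delta^m$ as $(u,v)$, where $u\in\Delta^J$ and $v\in\Delta^{[m]\setminus J}$. Define the \emph{link relation}
\[
 \theta=\{(u,u'):(u,v),(u',v)\in Q\text{ for some }v\}.
\]
We view $\theta$ as a predicate of arity $|J|$ over $\Delta^2$. It is Maltsev, with $p_j$ acting on both components of the $j$'th coordinate. We also have
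\begin{equation} \label{eq:rectangle}
 (u,u')\in\theta\text{ and }(u',v')\in Q\implies(u,v')\in Q,
\end{equation}
since $p\bigl((u,v),(u',v),(u',v')\bigr)=(u,v')$.

Condition on $\Phi$, discard the columns outside $J$, and take $\theta$ as the target. By (F1), this is an instance of arity $|J|$. Let $e$ be the expression in parentheses in the statement. If neither $V$ nor any $D_l$ with $l\notin J$ occurs, then $(f_J(x),g_J(x))\in\theta$. So the tuple $\bigl((f_j,g_j)\bigr)_{j\in J}$ has error at most $e$ in the new instance. It is therefore within distance $C_0e$ of an exact tuple $\bigl((f'_j,g'_j)\bigr)_{j\in J}$.

For $j\in J$, define $h_j=p_j(f'_j,g'_j,g_j)$. Let $x\in\Phi$. The three pairs $(f'_J(x),g'_J(x))$, $(g'_J(x),g'_J(x))$ and $(g_J(x),g_J(x))$ belong to $\theta$. Applying $p$ gives $(h_J(x),g_J(x))\in\theta$. By \eqref{eq:rectangle}, replacing the $J$-part of $g(x)$ with $h_J(x)$ results in a tuple in $Q$.

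For each $j\in J$, replace $g_j$ with $h_j$ on the columns occurring in $\Phi$. By (F2), inputs outside $\Phi$ are unaffected. So the new tuple is exact, and cannot be closer to $f$ than $g$. Finally, $h_j=f_j$ wherever $(f'_j,g'_j)=(f_j,g_j)$. Hence
\[
 d_J(\Phi)\le\sum_{j\in J}\Pr[h_j\ne f_j\mid\Phi]\le C_0e. \qedhere
\]
\end{proof}

Let $Z_J(\eta)$ be the union of all $J$-fibers $\Phi$ with $d_J(\Phi)\ge\eta$.

\begin{lemma}[Dense fibers are rare] \label{lem:heavy}
For every non-empty $J\subseteq[m]$ and $\eta,\kappa\in(0,1]$ there are $\epsilon,K>0$, depending only on $m,\alpha,J,\eta,\kappa$, such that if the instance is connected and $d\le\epsilon$, then
\[
 \Pr[Z_J(\eta)]\le K\delta+\kappa d.
\]
\end{lemma}
\begin{proof}
We use downward induction on $|J|$. If $J=[m]$ then there is a single fiber, and $Z_J(\eta)$ is empty whenever $d<\eta$.

Suppose now that $J\ne[m]$, and write $Z=Z_J(\eta)$. Summing \Cref{lem:local} over the fibers in $Z$ gives
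\begin{equation} \label{eq:heavy}
 \eta\Pr[Z]\le C_0\Bigl(\delta+\sum_{l\notin J}\Pr[Z\cap D_l]\Bigr).
\end{equation}
Choose $\eta'\in(0,1]$ so that $mC_0(\eta')^c\eta^{-3}\le\kappa/2$, where $c$ is the constant of \Cref{lem:sse}.

Fix $l\notin J$, let $J'=J\cup\{l\}$, and let $\Psi$ be a $J'$-fiber with $d_{J'}(\Psi)<\eta'$. Markov's inequality gives $\Pr[Z\mid\Psi]\le d_{J'}(\Psi)/\eta$, and the same bound holds for $\Pr[D_l\mid\Psi]$. The event $Z$ depends only on the $J$-classes of the rows, and $D_l$ depends only on $x^{(l)}$. By (F3) and \Cref{lem:sse},
\[
 \Pr[Z\cap D_l\mid\Psi]\le\bigl(d_{J'}(\Psi)/\eta\bigr)^{1+c}\le(\eta')^c\eta^{-2}d_{J'}(\Psi).
\]
The average of $d_{J'}(\Psi)$ over all $J'$-fibers is at most $d$. Therefore
\[
 \Pr[Z\cap D_l]\le\Pr[Z_{J'}(\eta')]+(\eta')^c\eta^{-2}d.
\]
Substituting this in \eqref{eq:heavy} gives
\[
 \Pr[Z]\le\frac{C_0}{\eta}\Bigl(\delta+\sum_{l\notin J}\Pr[Z_{J\cup\{l\}}(\eta')]\Bigr)+\frac\kappa2d.
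\]
To finish, apply the inductive hypothesis to each $J\cup\{l\}$, with parameters $\eta'$ and $\kappa\eta/(2mC_0)$.
\end{proof}

\begin{lemma}[Small distances] \label{lem:small}
There are $\epsilon_0,C_1>0$, depending only on $m,\alpha$, such that in every connected instance of arity $m$,
\[
 \dist(f)\le\epsilon_0\implies\dist(f)\le C_1\err(f).
\]
\end{lemma}
\begin{proof}
By (F2), $Z_{\{j\}}(1)=D_j$. Apply \Cref{lem:heavy} to each singleton, with $\eta=1$ and $\kappa=1/(2m)$, and let $K$ be the largest of the resulting constants. Summing gives $d\le mK\delta+d/2$, and so $d\le2mK\delta$.
\end{proof}

\subsection{Gluing} \label{sec:gluing}

Given a row $i$ and a value $\sigma_i\in\supp\mu_i$, let $r_i$ be the map which resets row $i$ of the input to $\sigma_i$. It acts on each column separately. Hence $h\circ r_i$ is a tuple of functions whenever $h$ is, and it is exact if $h$ is.

\begin{lemma}[Gluing lemma] \label{lem:gluing}
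Let $K\le n$, and fix $\sigma_i\in\supp\mu_i$ for $i\in[K]$. Suppose that for each $i\in[K]$ there is an exact tuple $g^{(i)}$ with $\Pr[g^{(i)}(x)\ne f(r_ix)]\le\gamma$. Then
\[
 \dist(f)\le m\bigl((2/\alpha)^K\gamma+(1-\alpha)^K\bigr).
\]
\end{lemma}
\begin{proof}
Let $h^{(0)}$ be any exact tuple, and define exact tuples
\[
 h^{(i)}=p\bigl(h^{(i-1)},\,h^{(i-1)}\circ r_i,\,g^{(i)}\bigr).
\]
Let $U_i$ be the set of inputs with $x_k=\sigma_k$ for some $k\le i$. Let $E_i$ be the set of $x\in U_i$ with $h^{(i)}(x)\ne f(x)$. In particular, $E_0=\emptyset$.

Suppose that $x\in U_i$ and $g^{(i)}(x)=f(r_ix)$. There are two cases.
\begin{itemize}
\item If $x_i=\sigma_i$ then $r_ix=x$. The first two arguments of $p$ coincide, and so $h^{(i)}(x)=g^{(i)}(x)=f(x)$.
\item Otherwise, both $x$ and $r_ix$ belong to $U_{i-1}$. If neither belongs to $E_{i-1}$, then
\[
 h^{(i)}(x)=p\bigl(f(x),f(r_ix),f(r_ix)\bigr)=f(x).
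\]
\end{itemize}
Since $\Pr[r_ix\in E_{i-1}]\le\Pr[E_{i-1}]/\alpha$, we obtain $\Pr[E_i]\le\gamma+(2/\alpha)\Pr[E_{i-1}]$. Hence $\Pr[E_K]\le(2/\alpha)^K\gamma$. Inputs outside $U_K$ have total probability at most $(1-\alpha)^K$, so $h^{(K)}$ is within the stated distance of $f$.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of \Cref{thm:main}]
We use induction on $m$. If $m=1$ then we replace every value of $f_1$ outside $Q$ with a value in $Q$, and so $\dist(f)=\err(f)$.

Let $m\ge2$. By (F2), different $[m]$-fibers have no column in common. We can therefore correct $f$ separately on each of them, and average the resulting bounds. By (F1), it suffices to treat connected instances.

Let $\epsilon_0,C_1$ be given by \Cref{lem:small}. Choose first $K$ and then $\delta_0>0$ so that
\[
 m(1-\alpha)^K\le\epsilon_0/2,\qquad m(2/\alpha)^KC_1\delta_0\le\epsilon_0/2,\qquad \delta_0<\alpha^K.
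\]
We show by induction on $n$ that $\err(f)\le\delta_0$ implies $\dist(f)\le C_1\err(f)$.

If $n\le K$ then every input has probability larger than $\delta_0$, and so $f$ is exact. Otherwise, for each $i\in[K]$ choose $\sigma_i\in\supp\mu_i$ such that
\[
 \Pr[f(x)\notin Q\mid x_i=\sigma_i]\le\err(f).
\]
Deleting row $i$ leaves a connected instance, in which $f\circ r_i$ has error at most $\delta_0$. By induction, $f\circ r_i$ is within distance $C_1\delta_0$ of an exact tuple $g^{(i)}$ which ignores row $i$. \Cref{lem:gluing} gives $\dist(f)\le\epsilon_0$, and then \Cref{lem:small} gives $\dist(f)\le C_1\err(f)$.

If $\err(f)>\delta_0$ then $\dist(f)\le m\le(m/\delta_0)\err(f)$. We take $C=\max(C_1,m/\delta_0)$.
\end{proof}

\section{Rigid predicates} \label{sec:rigid}

In this section we prove \Cref{thm:rigid}.

\thmrigid*

Fix an $\alpha$-heavy distribution $\mu$ with support $P$. Suppose that each event $D_j$ depends only on $x^{(j)}$, and let $d=\sum_j\Pr[D_j]$. Since $P$ is pairwise connected, \Cref{lem:sse} gives
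\begin{equation} \label{eq:overlap}
 \sum_{j\ne l}\Pr[D_j\cap D_l]\le m^2d^{1+c}.
\end{equation}
Fix $\epsilon_0>0$ with $m^2\epsilon_0^c\le1/2$.

\subsection{Small distances}

\begin{lemma}[Small distances] \label{lem:rigid-small}
If $g$ is exact and $\dist(f,g)\le\epsilon_0$, then $\dist(f,g)\le2\err(f)$. In particular, if $g,g'$ are exact and $\Pr[g(x)\ne g'(x)]\le\epsilon_0/m$, then $g(x)=g'(x)$ for every input $x$.
\end{lemma}
\begin{proof}
Let $D_j$ be the event $f_j(x^{(j)})\ne g_j(x^{(j)})$. If exactly one of these events occurs then $f(x)\notin Q$, by rigidity. Thus \eqref{eq:overlap} gives $d\le\err(f)+m^2d^{1+c}\le\err(f)+d/2$.
\end{proof}

\subsection{Extension lemma}

We use the following consequence of the Graham--Rothschild theorem~\cite{GR}, obtained by applying it once for each number of blocks.

\begin{theorem}[Graham--Rothschild] \label{thm:GR}
For all $s,t,q$ there is $N$ such that the following holds. For every $q$-coloring of the partitions of $[N]$ into at most $s$ blocks, there is a partition into $t$ blocks such that the color of each of its coarsenings into at most $s$ blocks depends only on the number of blocks.
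\end{theorem}

\begin{lemma}[Extension lemma] \label{lem:extension}
The following holds for every large enough $K$, every $n\ge K$ and every $\sigma\in P$. Let $H_i=\{x:x_i=\sigma\}$ and $U=H_1\cup\dots\cup H_K$. Suppose that $h\colon U\to Q$ agrees on each $H_i$ with some exact tuple. Then $h$ agrees on all of $U$ with a single exact tuple.
\end{lemma}
\begin{proof}
Choose $k$ so that $|P|(1-\alpha)^k\le\epsilon_0/m$, and let $L=k+|P|$.

A \emph{family} is a sequence $\mathcal{S}=(S_1,\dots,S_L)$ of disjoint non-empty subsets of $[K]$. Given an input $x$ and $\xi\in P^L$, let $x^\xi$ be obtained by setting all rows in $S_t$ to $\xi_t$, for each $t$. We say that $\mathcal{S}$ is \emph{neutral for $x$, with value $u$}, if
\begin{itemize}
\item all rows of $x$ covered by $\mathcal{S}$ are equal, and
\item $h(x^\xi)=u$ for every $\xi$ which contains $\sigma$.
\end{itemize}
In this situation, we have:
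\begin{equation} \label{eq:neutral}
 \text{if $x_i=\sigma$ for some $i\in[K]$ not covered by $\mathcal{S}$, then $u=h(x)$.}
\end{equation}
Indeed, all the inputs $x^\xi$ then lie in $H_i$. So $\xi\mapsto h(x^\xi)$ is given by an exact tuple on $L$ rows. It equals $u$ with probability at least $1-(1-\alpha)^L$, and so it is constant by \Cref{lem:rigid-small}.

\paragraph{Neutral families exist}
We claim that for every $r$ there is $N(r)$ with the following property. Given at most $r$ inputs, and a set $I\subseteq[K]$ of $N(r)$ rows on which each of them is constant, some family inside $I$ is neutral for all of them.

Consider a partition of $I$ into at most $|P|$ blocks, ordered by their least elements. Color it by the table of all values of $h$ obtained by taking one of the given inputs and filling the blocks with distinct elements of $P$, one of which is $\sigma$. The number of colors is bounded since $Q$ is finite. \Cref{thm:GR} gives a partition $T_0,\dots,T_{L+1}$ of $I$, again ordered by least elements, with the following property. If we fill these blocks of a given input with a word $\zeta\in P^{L+2}$ containing $\sigma$, then the value of $h$ depends only on the input and on the \emph{list} of $\zeta$. Here the list consists of the distinct entries of $\zeta$, in order of first appearance.

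Fix one of the given inputs, and let $a\in P$ be its value on $I$. For $\xi\in P^L$, let $\psi(\xi)$ be the value of $h$ corresponding to the word $(a,\xi,\sigma)$. Then $\psi$ is given by an exact tuple, and so is
\[
 \psi'(\xi)=\psi(\xi_1,\dots,\xi_k,a,\dots,a).
\]
The two agree whenever $\xi_1,\dots,\xi_k$ contain all elements of $P$. By the choice of $k$ and \Cref{lem:rigid-small}, $\psi=\psi'$.

Given any $\xi$, let $\xi'\in P^L$ consist of $k$ copies of $a$, followed by the list of $\xi$, padded with copies of $a$. The words $(a,\xi,\sigma)$ and $(a,\xi',\sigma)$ have the same list. So $\psi(\xi)=\psi(\xi')=\psi(a,\dots,a)$, that is, $\psi$ is constant. Finally, if $\xi$ contains $\sigma$ then $(a,\xi,a)$ and $(a,\xi,\sigma)$ have the same list. Hence $(T_1,\dots,T_L)$ is neutral, proving the claim.

\paragraph{The value is well defined}
Call a family \emph{small} if it covers at most $N(2)$ rows. Suppose that $\mathcal{S}$ and $\mathcal{S}'$ are small families which are neutral for $x$, with values $u$ and $u'$. If $K$ is large, then there is a set of $N(2|P|^L)$ rows in $[K]$, avoiding both families, on which $x$ is constant. Inside it, we find a family $\mathcal{S}''$ which is neutral for all inputs $x^\xi$ formed using either $\mathcal{S}$ or $\mathcal{S}'$. Let $\bar x$ be obtained from $x$ by setting all rows covered by $\mathcal{S}''$ to $\sigma$.

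Form $x^\xi$ using $\mathcal{S}$, where $\xi$ contains $\sigma$. Applying \eqref{eq:neutral} to $\mathcal{S}''$ and $x^\xi$ gives $h(\bar x^\xi)=h(x^\xi)=u$. So $\mathcal{S}$ is neutral for $\bar x$ with value $u$, and another application of \eqref{eq:neutral} gives $h(\bar x)=u$. By symmetry $h(\bar x)=u'$, and so $u=u'$.

\paragraph{The extension}
If $K$ is large, then by the pigeonhole principle, any two inputs have a common small neutral family avoiding any prescribed row. Define $g(x)\in Q$ to be the value of any small family which is neutral for $x$. By \eqref{eq:neutral}, $g=h$ on $U$.

Suppose that $x$ and $x'$ have the same $j$'th column. Take a common small neutral family, and set all its rows to $\sigma$ in both inputs. The resulting inputs lie in a common $H_i$, have the same $j$'th column, and are mapped by $h$ to $g(x)$ and $g(x')$. Hence $g(x)_j=g(x')_j$. Thus $g$ is given by a tuple of functions of the columns, and this tuple is exact.
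\end{proof}

\subsection{Main result}

\begin{proof}[Proof of \Cref{thm:rigid}]
Choose $K$ large enough for \Cref{lem:extension}, and so that $m(1-\alpha)^K\le\epsilon_0/2$. Choose $\delta_0>0$ so that
\[
 \delta_0<\alpha^{|P|K},\qquad 4\delta_0/\alpha\le\epsilon_0/m,\qquad 2mK\delta_0\le\epsilon_0/2.
\]
It suffices to show, by induction on $n$, that $\err(f)\le\delta_0$ implies $\dist(f)\le2\err(f)$. If $n\le|P|K$ then $f$ is exact.

Otherwise, every row has a value which does not increase the conditional error. By the pigeonhole principle, the same value $\sigma$ works for $K$ rows, say the first $K$. By induction, on each hyperplane $H_i=\{x:x_i=\sigma\}$ there is an exact tuple $g^{(i)}$ within distance $2\delta_0$ of $f$.

On $H_i\cap H_{i'}$, the tuples $g^{(i)}$ and $g^{(i')}$ disagree with probability at most $4\delta_0/\alpha$. By \Cref{lem:rigid-small}, they agree there. So together they define a function $h\colon U\to Q$, which \Cref{lem:extension} extends to an exact tuple $g$. Then
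\[
 \dist(f,g)\le m\bigl(2K\delta_0+(1-\alpha)^K\bigr)\le\epsilon_0,
\]
and \Cref{lem:rigid-small} completes the induction.
\end{proof}

\section{Boolean predicates} \label{sec:boolean}

We now prove \Cref{thm:boolean}.

\thmboolean*

\subsection{Corners}

The lower bound holds over every alphabet.

\begin{lemma}[Corners] \label{lem:corner}
Let $P=Q\subseteq\Sigma^m$ have a corner, and let $\mu$ have support $P$. There are $\beta>0$ and a sequence of tuples $f$ with $0<\err(f)\to0$ and $\dist(f)\ge\err(f)^{1-\beta}$.
\end{lemma}
\begin{proof}
Let $w,j,l,a,b$ be the corner, and suppose that $\mu$ is $\alpha$-heavy. Let $f_k$ be the constant $w_k$ for each $k$, with two exceptions: $f_j(w_j,\dots,w_j)=a$ and $f_l(w_l,\dots,w_l)=b$. The set $V$ of violated inputs consists of those in which both exceptional columns appear. So $\delta=\err(f)$ satisfies $\alpha^n\le\delta\le(1-\alpha)^n$.

Let $V'$ consist of the inputs in $V$ having at least $\alpha n/2$ rows equal to $w$. For large $n$ we have $\Pr[V']\ge\delta/2$.

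Suppose that $y$ is the $k$'th column of some input in $V'$. Then $y$ has at least $\alpha n/2$ entries equal to $w_k$. Given $x^{(k)}=y$, each of the corresponding rows equals $w^{j\gets a}$ (if $k\ne j$) or $w^{l\gets b}$ (if $k=j$) with probability at least $\alpha$, independently. A single such row puts $x$ outside $V$. Therefore
\[
 \Pr[V\mid x^{(k)}=y]\le(1-\alpha)^{\alpha n/2}.
\]
An exact tuple must differ from $f$ on some column of every input in $V'$. Hence $\delta/2\le(1-\alpha)^{\alpha n/2}\dist(f)$. Since $\delta\ge\alpha^n$, the lemma follows.
\end{proof}

\subsection{Predicates without corners}

Let $P=Q\subseteq\{0,1\}^m$ be its own core, and suppose that it has no corner. Fix an $\alpha$-heavy distribution with support $P$. A Boolean predicate which is its own core is pairwise connected, so \eqref{eq:overlap} applies.

Join two tuples of $P$ if they differ in one coordinate. Since there are no corners, adjacent tuples have the same set of coordinates which can be flipped within $P$. So every connected component is a subcube $B=B_1\times\dots\times B_m$. We will use the following consequence:
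\begin{equation} \label{eq:box}
 \text{if $u_j\notin B_j$ for exactly one $j$, then $u\notin P$.}
\end{equation}
For an exact tuple $g$, let $B^g(x)$ be the component containing $g(x)$.

\begin{lemma}[Neutral changes] \label{lem:neutral}
There is $M$ such that the following holds for every exact $g$. Suppose that an input $x$ has the same value $\sigma$ in a set $I$ of $M$ rows, and let $\tau\in P$. Then we can change a non-empty subset of these rows to $\tau$ without changing $B^g(x)$.
\end{lemma}
\begin{proof}
Choose $k$ so that $m(1-\alpha)^k<\epsilon_0$, where $m^2\epsilon_0^c\le1/2$. Color each non-empty $S\subseteq I$ by $\bigl(g_j(x^{(j)}\oplus1_S)\bigr)_{j\in[m]}$. By the finite unions theorem (see~\cite{GR}), if $M$ is large then there are disjoint non-empty $S_1,\dots,S_k\subseteq I$ all of whose non-empty unions have the same color $u$.

For $\xi\in P^k$, let $\hat g(\xi)$ be the value of $g$ after setting the rows in each $S_t$ to $\xi_t$. Then $\hat g$ is exact, and $\hat g_j=u_j$ except possibly on the column $(\sigma_j,\dots,\sigma_j)$. No coordinate of $P$ is constant, so this column has probability at most $(1-\alpha)^k$. In particular, $u\in P$. Let $B$ be its component.

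The events $D_j=\{\hat g_j\notin B_j\}$ have total probability $d<\epsilon_0$. By \eqref{eq:box}, none of them ever occurs alone. So \eqref{eq:overlap} gives $d\le d/2$, that is, $d=0$. Thus $\hat g$ always takes values in $B$. Compare $\xi=(\sigma,\sigma,\dots,\sigma)$ and $\xi=(\tau,\sigma,\dots,\sigma)$.
\end{proof}

\begin{lemma}[No rare components] \label{lem:density}
There is $\gamma>0$ such that the following holds for every exact $g$ and every column $y$. If $B^g(x)=B$ for some input with $x^{(j)}=y$, then $\Pr[B^g(x)=B\mid x^{(j)}=y]\ge\gamma$.
\end{lemma}
\begin{proof}
Given $x^{(j)}=y$, the rows are independent and $\alpha$-heavy. Let $\Phi_i$ be the support of row $i$, and let $A\subseteq\prod_i\Phi_i$ be the set on which $B^g=B$.

As long as there is an unfixed row $i$ which takes all values of $\Phi_i$ on $A$, fix it to the value minimizing the conditional probability of $A$, and restrict $A$ accordingly. The set $A$ remains non-empty, and its conditional probability does not increase. When the process stops, every unfixed row $i$ has a value $\tau_i\in\Phi_i$ which it does not take on $A$.

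Take $x\in A$. If there were $M|P|^2$ unfixed rows, then $M$ of them would have the same pair $(x_i,\tau_i)$. \Cref{lem:neutral} would then produce an element of $A$ using a missing value. So there are fewer unfixed rows, and we can take $\gamma=\alpha^{M|P|^2}$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:boolean}]
An exact tuple for $P$ restricts to an exact tuple for its core. Conversely, a tuple for the core extends to $P$, without changing its error, by using constants on the constant coordinates and copies (negated as necessary) on the duplicated ones. A tuple $f$ is within distance $O(\err(f))$ of the extension of its own restriction. So $P$ is linearly stable if and only if its core is, and we may assume that $P$ is its own core.

If $P$ has a corner, then \Cref{lem:corner} applies. Suppose that it does not. Let $g$ be an exact tuple closest to $f$, and define $D_j$ and $d$ as in \Cref{sec:small}.

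Suppose that $f_j(y)\ne g_j(y)$ for a column $y$. If $f_j(y)\in B^g(x)_j$ for all inputs with $x^{(j)}=y$, then changing $g_j(y)$ to $f_j(y)$ keeps $g$ exact and brings it closer to $f$. This is impossible. So by \Cref{lem:density}, given $x^{(j)}=y$ we have $f_j(y)\notin B^g(x)_j$ with probability at least $\gamma$. When this happens and no other $D_l$ occurs, \eqref{eq:box} shows that $f(x)\notin P$. Summing over $y$ and $j$ and using \eqref{eq:overlap},
\[
 \gamma d\le m\err(f)+m^2d^{1+c}.
\]
By \Cref{thm:AF}, there is $\delta_0>0$ such that $\err(f)\le\delta_0$ implies $m^2d^c\le\gamma/2$. In this case $d\le(2m/\gamma)\err(f)$. Otherwise, $d\le(m/\delta_0)\err(f)$.
\end{proof}

\section{Constraint languages} \label{sec:languages}

This section proves \Cref{thm:language}.

\thmlanguage*

We use two standard facts. Polymorphisms of $\Gamma$ preserve all definable predicates. Also, the set of $r$-ary polymorphisms, viewed as a relation of arity $|D|^r$, is a conjunction of constraints from $\Gamma$.

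Let $k=|D|^2$, and identify $D^k$ with the set of functions $D^2\to D$. Let $X,Y\in D^k$ be the two projections.

\begin{proof}[Proof of part (a)]
If $\Gamma$ has a Maltsev polymorphism, then every definable predicate is Maltsev, and \Cref{thm:main} applies. Otherwise, consider the definable predicate
\[
 R=\{(t(X,Y,Y),\,t(X,X,Y)):t\text{ is a ternary polymorphism of }\Gamma\}\subseteq(D^k)^2.
\]
Taking $t$ to be the three projections shows that $R$ contains $(X,X)$, $(Y,X)$ and $(Y,Y)$. It does not contain $(X,Y)$, since the corresponding $t$ would be Maltsev. So $R$ has a corner at $(Y,X)$, and is not linearly stable by \Cref{lem:corner}.
\end{proof}

\begin{proof}[Proof of part (b)]
The hypothesis implies $|D|\ge2$. Let $R\subseteq(D^k)^3$ consist of the results of applying all $7$-ary polymorphisms to the seven triples in $\{X,Y\}^3\setminus\{(X,X,X)\}$. This definable predicate contains the seven triples, and by assumption it does not contain $(X,X,X)$. Let
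\[
 T=\{((a,b),(b,c),(c,a)):a,b,c\in D\},
\]
and let $P=T\times R$, a definable ternary predicate over $D^2\times D^k$.

Let $G$ be a tripartite graph whose parts are copies of $D^n$. The $T$-part of a random input is a uniformly random triple of vertices, and each column sees one of its three pairs. Let the $T$-part of $f$ be a constant tuple of $T$. Let the $R$-part of $f_j$ be $X$ if the pair seen by column $j$ is an edge, and $Y$ otherwise. Then $\err(f)$ is the triangle density of $G$.

Let $g$ be an exact tuple closest to $f$. Fix the $R$-part of the input so that the conditional distance between $f$ and $g$ is at most $\dist(f)$. Delete all edges on which they disagree. This removes at most $\dist(f)|D|^{2n}$ edges, and destroys all triangles.

A polynomial bound for $P$ would therefore give a polynomial bound in the triangle removal lemma. This is ruled out by blow-ups of the construction of Ruzsa and Szemer\'edi~\cite{RS}.
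\end{proof}

The same construction, with a simplex in place of the triangle, shows that the full conjecture of Alekseev and Filmus implies the simplex removal lemma for hypergraphs.

\section{Equal functions} \label{sec:equal}

Finally, we prove \Cref{thm:equal}.

\thmequal*

\begin{proof}
Let $P$ consist of all tuples
\[
 \bigl((a,b,s,t),\;(b,a,s,t+s),\;(a',b,s',t'),\;(a+a',b,s+s',t'')\bigr),
\]
where all eight variables range over $\mathbb{F}_2$. Each marginal is uniform. We write a column as $(a,b,s,t)$, where now $a,b,s,t\in\mathbb{F}_2^n$. Fix a linear order on $\mathbb{F}_2^n$, and define
\[
 \phi(a,b,s,t)=\bigl(0,\;0,\;\langle a,b\rangle,\;\langle a,b\rangle\cdot[a<b]\bigr).
\]
The outputs of $(\phi,\phi,\phi,\phi)$ belong to $P$ whenever $a\ne b$. So the error is at most $2^{-n}$.

Suppose that $(\psi,\psi,\psi,\psi)$ is exact, and let $B$ be the third component of $\psi$. Columns $1$, $3$ and $4$ give
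\[
 B(a,b,s,t)+B(a',b,s',t')=B(a+a',b,s+s',t'').
\]
So $B$ does not depend on $t$, and for each $b$ it is linear in $(a,s)$. Columns $1$ and $2$ give $B(a,b,s)=B(b,a,s)$. Therefore
\[
 B(a,b,s)=B(a,b,0)+B(b,0,s),
\]
where the first term is bilinear and the second is linear. Thus $B$ is a polynomial of degree at most $2$.

Distinct polynomials of degree at most $2$ over $\mathbb{F}_2$ differ on at least a quarter of their inputs. So if $\Pr[\phi\ne\psi]<1/4$, then $B=\langle a,b\rangle$. Now take $a=b=(1,0,\dots,0)$ and $s=0$. The first two columns coincide, and so do the first two outputs. The fourth components of these outputs must differ by $B=1$, a contradiction.
\end{proof}

\section{Open questions} \label{sec:open}

Our results suggest the following questions.
\begin{enumerate}
\item Does \Cref{thm:AF} hold for every predicate over every finite alphabet?

The test case proposed in~\cite{AF}, namely $a+b+c\ne0$ over $\mathbb{Z}_3$, has a corner. It is therefore not linearly stable, and our theorems do not cover it. By \Cref{sec:languages}, a general proof must also be strong enough to give hypergraph removal.

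\item Does every constraint language with a $3$-cube polymorphism satisfy polynomial bounds? Together with \Cref{thm:language}, this would divide all languages into linear, polynomial and super-polynomial ones.

\item Which individual predicates over larger alphabets are linearly stable?

\item What is the optimal dependence of the constant in \Cref{thm:main} on $m$ and $\alpha$? Our proof gives a computable bound, which we have not tried to optimize.
\end{enumerate}

\end{document}
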